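\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Moderate deviations via cumulants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We give a short, self-contained proof of the theorem of D\"oring and Eichelsbacher that the Statulevi\v{c}ius bound on cumulants implies a moderate deviation principle. It covers all exponents $\gamma\geq0$ and the whole range of scales. The large deviation lemma of Rudzkis, Saulis and Statulevi\v{c}ius is not used. Instead we truncate the random variable once and read off the Laplace transform of the truncation by comparing two power series.

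\bigskip

\section{Introduction}

Bounds on cumulants have been a source of quantitative normal approximation since the work of the Lithuanian school in the 1970s; see the monograph \cite{SS} and the survey \cite{DJS}. If $X$ is a real random variable with $\E|X|^m<\infty$, its {\it cumulants} $\Gamma_1(X),\dots,\Gamma_m(X)$ are the coefficients in the expansion
\begin{equation}\label{defcum}
\log \E\bigl[e^{itX}\bigr]=\sum_{j=1}^m \Gamma_j(X)\frac{(it)^j}{j!}+o(t^m),\qquad t\to0 .
\end{equation}
In particular $\Gamma_1(X)=\E X$, and $\Gamma_2(X)$ is the variance $\V X$. A centered variable $Z$ of variance one satisfies the {\it Statulevi\v{c}ius condition} with parameters $\gamma\geq0$ and $\Delta>0$ if $|\Gamma_j(Z)|\leq (j!)^{1+\gamma}/\Delta^{j-2}$ for all $j\geq3$.

Under this condition Rudzkis, Saulis and Statulevi\v{c}ius \cite{RSS} estimated the ratio of $P(Z\geq x)$ to the Gaussian tail for $x$ up to a multiple of $\Delta^{1/(1+2\gamma)}$; see \cite[Lemma 2.3]{SS}. Eichelsbacher, Rai\v{c} and Schreiber \cite{ERS} turned this estimate into moderate deviation principles for geometric functionals. D\"oring and Eichelsbacher \cite{DE} then obtained the general statement, Theorem \ref{main} below. In their proof the main work is done by the lemma of \cite{RSS}. The proof of that lemma, of which \cite{DJS} gives a complete account, builds a substitute for the exponentially tilted measure and compares it with a normal law through characteristic functions and a smoothing inequality. The variant of the theorem in \cite{PS} rests on the companion result \cite[Lemma 2.2]{SS}. For $\gamma=0$ one can bypass these lemmas by applying the G\"artner--Ellis theorem to $Z$ itself. For $\gamma>0$ this fails, because $\E e^{tZ}$ may be infinite for every $t\neq0$.

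This note gives a direct proof for all $\gamma\geq 0$. It needs only \eqref{defcum}, the exponential series and Markov's inequality.

We first fix the terminology, following \cite{DZ}. Real random variables $(X_n)_n$ satisfy the {\it large deviation principle} with speed $s_n\to\infty$ and good rate function $I$ if $I$ has compact level sets and, for every Borel set $B\subset\R$,
\begin{align*}
-\inf_{\operatorname{int}(B)}I&\leq\liminf_{n\to\infty}\frac1{s_n}\log P(X_n\in B)\\
&\leq\limsup_{n\to\infty}\frac1{s_n}\log P(X_n\in B)\leq-\inf_{\operatorname{cl}(B)}I .
\end{align*}
On scales between those of the central limit theorem and the law of large numbers, this is called a {\it moderate deviation principle} (MDP). For positive sequences, $b_n\ll c_n$ means $b_n/c_n\to0$.

\begin{theorem}[{\cite[Theorem 1.1]{DE}}]\label{main}
Fix $\gamma\geq0$. Let $Z_1,Z_2,\dots$ be random variables with finite moments of all orders, $\E Z_n=0$ and $\V Z_n=1$. Suppose that there are $\Delta_n>0$ with
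\begin{equation}\label{stat}
|\Gamma_j(Z_n)|\leq\frac{(j!)^{1+\gamma}}{\Delta_n^{j-2}}\qquad\text{for all } j\geq3 .
\end{equation}
If $1\ll a_n\ll\Delta_n^{1/(1+2\gamma)}$, then $(Z_n/a_n)_n$ satisfies the MDP with speed $a_n^2$ and good rate function $I(x)=x^2/2$.
\end{theorem}

The idea is to choose an even integer $m$ with $a_n^2\ll m\ll\Delta_n^{2/(1+2\gamma)}$ and to cut $Z_n$ off at the level $8\sqrt m$. The $m$th moment of $Z_n$ then controls both the probability that the cut has any effect and the error in the Laplace transform. Both are exponentially small in $m$, so they are invisible at speed $a_n^2$.

\begin{remark}
Working with the cumulant series stopped at a finite order goes back to \cite{RSS}. The closest precedent we know for our truncation is the proof of Proposition 1 in Radziwi{\l}{\l} \cite{Rad}. There a Dirichlet polynomial is restricted to the set where it is not large, and its Laplace transform on that set is computed from finitely many moments. Our contribution is to carry out this idea under \eqref{stat}, where the comparison reduces to the single inequality \eqref{pointwise}. The argument gives the logarithmic asymptotics asserted in Theorem \ref{main}; it does not give the finer ratio estimates of \cite{RSS}.
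\end{remark}

\begin{remark}\label{finite}
The proof uses \eqref{stat}, and the existence of moments, only for large $n$ and for orders $j\leq\Delta_n^{2/(1+2\gamma)}$. That finitely many cumulants suffice is also known from \cite[Lemma 2.2]{SS}; see \cite{PS}.
\end{remark}

Section 2 illustrates Remark \ref{finite} with $U$-statistics. Section 3, which is independent of it, contains the whole proof of Theorem \ref{main}.

\section{Application to non-degenerate $U$-statistics}

We recover the MDP of \cite[Section 3]{DE}, where the available cumulant bound stops at order $n-1$. Let $\xi_1,\xi_2,\dots$ be independent and identically distributed, and let $h$ be a symmetric kernel with $\E h(\xi_1,\xi_2)=0$. Assume that $\sigma^2:=\V\bigl(\E[h(\xi_1,\xi_2)\mid\xi_1]\bigr)>0$ and that, for some $\gamma\geq1$ and $C>0$, we have $\E|h(\xi_1,\xi_2)|^j\leq C^j(j!)^\gamma$ for all $j\geq3$. Put
$$
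U_n=\binom n2^{-1}\sum_{1\leq k<l\leq n}h(\xi_k,\xi_l),\qquad Z_n=\frac{U_n}{\sqrt{\V U_n}} .
$$
The estimate of Ale\v{s}kevi\v{c}ien\.{e} \cite[Lemma 5.3]{SS}, in the form quoted in \cite[Section 3]{DE}, implies
$$
|\Gamma_j(U_n)|\leq(2e^2C)^j(j!)^{1+\gamma}n^{1-j}\qquad\text{for } n\geq7,\ 3\leq j\leq n-1 .
$$
Set $A=\max\{1,2e^2C/\sigma\}$. Since $n\V U_n\to4\sigma^2$ and $j\leq3(j-2)$, the bound \eqref{stat} holds with $\Delta_n=\sqrt n/A^3$ for large $n$ and $3\leq j\leq n-1$. These orders suffice by Remark \ref{finite}, because $\Delta_n^{2/(1+2\gamma)}\leq n^{1/3}$. Hence $(Z_n/a_n)_n$ satisfies the MDP with speed $a_n^2$ and rate function $x^2/2$ whenever $1\ll a_n\ll n^{1/(2+4\gamma)}$.

\section{Proof of Theorem \ref{main}}

The first lemma replaces $Z$ by a bounded variable whose Laplace transform is known.

\begin{lemma}\label{trunc}
Let $m\geq4$ be even. Let $Z$ be centered with variance one and $\E Z^m<\infty$, and suppose that its cumulants satisfy
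\begin{equation}\label{small}
\sum_{j=3}^m\frac{|\Gamma_j|}{j!}\,m^{j/2}\leq\frac m2 .
\end{equation}
Put $L=8\sqrt m$, $Y=Z\,1_{\{|Z|\leq L\}}$ and $K(t)=\frac{t^2}{2}+\sum_{j=3}^m\frac{\Gamma_j}{j!}t^j$. Then $P(Y\neq Z)\leq e^{-m}$, and
$$
\bigl|\E e^{tY}-e^{K(t)}\bigr|\leq2e^{-m/2}\qquad\text{for all real $t$ with } |t|\leq\sqrt m/16 .
$$
\end{lemma}

\begin{proof}
Expand $e^{K(t)}=\sum_{j\geq0}c_jt^j$. By \eqref{defcum} we have $\E e^{itZ}=e^{K(it)}+o(t^m)$ as $t\to0$, so
$$
c_j=\E Z^j/j!\qquad\text{for } 0\leq j\leq m .
$$
Replacing the coefficients of $K$ by their absolute values produces a series that dominates $\sum_j c_jt^j$ term by term. At $t=\sqrt m$ this and \eqref{small} give
\begin{equation}\label{coeff}
\sum_{j\geq0}|c_j|\,m^{j/2}\leq e^{m/2+m/2}=e^m .
\end{equation}
Keeping only the term $j=m$, and using $m!\leq m^m$ and $e^2<8$, we get
\begin{equation}\label{moment}
\E\bigl[(Z/L)^m\bigr]=\frac{m!\,c_m}{8^m\,m^{m/2}}\leq\Bigl(\frac e8\Bigr)^m\leq e^{-m}.
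\end{equation}
As $m$ is even, Markov's inequality yields $P(Y\neq Z)\leq e^{-m}$.

For every integer $j\geq0$ we have the pointwise bound
\begin{equation}\label{pointwise}
\bigl|Y^j-1_{\{j\leq m\}}Z^j\bigr|\leq L^j\,(Z/L)^m .
\end{equation}
Indeed, the left side is $0$ for $j=0$, it is $|Z|^j1_{\{|Z|>L\}}$ for $1\leq j\leq m$, and it is $|Z|^j1_{\{|Z|\leq L\}}$ for $j>m$. In the last two cases $|Z/L|^j\leq(Z/L)^m$ on the event in question.

Let $|t|\leq\sqrt m/16$. Multiply \eqref{pointwise} by $|t|^j/j!$, sum over $j$ and take expectations. By \eqref{moment},
$$
\Bigl|\E e^{tY}-\sum_{j=0}^mc_jt^j\Bigr|\leq e^{|t|L}e^{-m}\leq e^{-m/2}.
$$
By \eqref{coeff}, the remaining terms of $e^{K(t)}$ contribute at most $\sum_{j>m}|c_j||t|^j\leq16^{-m}e^m\leq e^{-m}$.
\end{proof}

The second lemma is the Gaussian case of the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. We include the standard argument, so that the proof relies on no outside result.

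\begin{lemma}\label{GE}
Let $s_n\to\infty$, and suppose that for every $\theta\in\R$
$$
M_n(\theta):=\E e^{s_n\theta X_n}=e^{s_n\theta^2/2+o(s_n)} .
$$
Then $(X_n)_n$ satisfies the large deviation principle with speed $s_n$ and good rate function $x^2/2$.
\end{lemma}

\begin{proof}
Let $B$ be a nonempty Borel set and $b=\inf_{x\in B}|x|$. The upper bound follows from
$$
P(X_n\in B)\leq e^{-s_nb^2}\bigl(M_n(b)+M_n(-b)\bigr)=e^{-s_nb^2/2+o(s_n)} .
$$
For the lower bound let $(x-\eta,x+\eta)\subset B$ with $\eta>0$. Splitting $M_n(x)$ according to whether $X_n$ lies in, above or below this interval gives
\begin{align*}
M_n(x)\leq{}& e^{s_n(x^2+\eta|x|)}P(X_n\in B)\\
&+e^{-s_n\eta(x+\eta)}M_n(x+\eta)+e^{s_n\eta(x-\eta)}M_n(x-\eta).
\end{align*}
Each of the last two terms equals $e^{s_n(x^2-\eta^2)/2+o(s_n)}$, which is $o(M_n(x))$. Therefore $\liminf_n s_n^{-1}\log P(X_n\in B)\geq-x^2/2-\eta|x|$. Let $\eta\downarrow0$ and take the supremum over $x\in\operatorname{int}(B)$.
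\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D_n=\Delta_n^{1/(1+2\gamma)}$ and $m=m_n=2\lceil a_nD_n\rceil$. Since $1\ll a_n\ll D_n$, we have $a_n^2\ll m\ll D_n^2$, and so
$$
\varepsilon_n:=\frac{m^{\gamma+1/2}}{\Delta_n}=\Bigl(\frac m{D_n^2}\Bigr)^{\gamma+1/2}\longrightarrow0 .
$$
For $3\leq j\leq m$ we have $j!\leq2m^{j-2}$. Hence \eqref{stat} gives
$$
\sum_{j=3}^m\frac{|\Gamma_j(Z_n)|}{j!}\,m^{j/2}\leq2^\gamma m\sum_{j=3}^m\varepsilon_n^{j-2}=o(m).
$$
Thus Lemma \ref{trunc} applies to $Z_n$ for all large $n$. Let $Y_n$ and $K_n$ be the truncated variable and the polynomial defined there.

Fix $\theta\in\R$ and let $t=\theta a_n$, so that $t=o(\sqrt m)$. For large $n$, \eqref{small} yields
$$
\Bigl|K_n(t)-\frac{t^2}2\Bigr|\leq\Bigl(\frac{|t|}{\sqrt m}\Bigr)^3\frac m2=o(a_n^2).
$$
By Lemma \ref{trunc} and $a_n^2\ll m$, it follows that
$$
\E e^{\theta a_nY_n}=e^{a_n^2\theta^2/2+o(a_n^2)}+O(e^{-m/2})=e^{a_n^2\theta^2/2+o(a_n^2)} .
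$$
Lemma \ref{GE}, with $X_n=Y_n/a_n$ and $s_n=a_n^2$, now gives the MDP for $(Y_n/a_n)_n$.

Finally, for every Borel set $B$,
$$
\bigl|P(Z_n/a_n\in B)-P(Y_n/a_n\in B)\bigr|\leq P(Y_n\neq Z_n)\leq e^{-m}.
$$
Since $m/a_n^2\to\infty$, adding $e^{-m}$ to a sequence $p_n\geq0$ changes neither the upper nor the lower limit of $a_n^{-2}\log p_n$. So these limits are the same for the two probabilities, and $(Z_n/a_n)_n$ satisfies the same MDP.
\end{proof}

\end{document}
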